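\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15.5pt

\title[Polynomial geodesics and the fundamental group]{Polynomial geodesics and the
fundamental group of holomorphic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53B30, 53C56, 32J10}

\keywords{Holomorphic Riemannian metric, Killing fields, geodesics, rational curves,
fundamental group}


\begin{abstract}
We give a short proof of the theorem of Biswas and Dumitrescu that a compact complex manifold
with finite fundamental group carries no holomorphic Riemannian metric. The proof does not use
Yau's theorem, the minimal model program or Gromov's theory of rigid geometric structures.
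\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq 1$. A {\it holomorphic
Riemannian metric} on $X$ is a holomorphic symmetric bilinear form $g$ on $TX$ which is
everywhere nondegenerate. Like a real metric, it has a Levi-Civita connection, a curvature
tensor and geodesics, all of them holomorphic.

In the K\"ahler case such a metric exists only on finite quotients of complex tori \cite{IKO}.
Non-K\"ahler examples are provided by quotients of complex Lie groups by cocompact lattices, and
by the deformations of ${\rm SL}(2,\mathbb C)/\Gamma$ found by Ghys \cite{Gh}. In 2018, Biswas
and Dumitrescu \cite{BD2} obtained the following result, of which we give a new proof (see
Theorem \ref{main}):

{\it If $X$ carries a holomorphic Riemannian metric, then $\pi_1(X)$ is infinite.}

This was known earlier in algebraic dimension zero and one \cite{DM,BD1}; see \cite{BDG} for
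related results in Fujiki's class $\mathcal C$. The proof in \cite{BD2} treats Moishezon
manifolds separately, through a projectivity criterion coming from the minimal model program
\cite{Ca} and Yau's solution of the Calabi conjecture \cite{Ya}. For the other manifolds, the
theory of rigid geometric structures \cite{Gr,Du2} provides an abelian algebra of Killing fields
whose orbits contain the generic fibers of the algebraic reduction. If $g$ is degenerate on this
algebra, one finds a nonzero closed holomorphic one-form. If it is nondegenerate, a recurrence
argument yields an action of a compact torus, and one passes to the quotient and argues by
induction on $n$.

Our proof always produces the closed one-form. It has no Moishezon case, no recurrence, no
quotient and no induction on $n$. Suppose that $X$ is simply connected. The ratios of holomorphic
tensors define a meromorphic map $\pi$ from $X$ to a projective manifold $V$, and commuting
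Killing fields span the kernel of $d\pi$ at general points. If $V$ is a point, their dual
one-forms are closed. Otherwise some nonzero tensor has a zero, and an elementary estimate gives,
at a general point, a vector $v\neq 0$ with two properties: it is orthogonal to all holomorphic
vector fields, and {\it every tensor is polynomial along the geodesic tangent to $v$}. This
geodesic is therefore mapped into a rational curve or to a point of $V$. But $V$ has a nonzero
holomorphic form of top degree, so it is not covered by rational curves. Hence $v$ is the value
of one of the Killing fields, and the one-form dual to that field comes from $V$ and is closed.

With a few more lines, the same argument gives a stronger conclusion (see Theorem \ref{linear}):

{\it If $X$ carries a holomorphic Riemannian metric, then $\pi_1(X)$ has a finite dimensional
complex linear representation with infinite image.}

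Sections \ref{killing} and \ref{ratios} contain direct proofs of variants of known facts. Lemma
\ref{flat} is the method of Kostant \cite{Ko} and Nomizu \cite{No}, applied to all holomorphic
tensors at once. Proposition \ref{orbits} is a version of results of Dumitrescu \cite{Du1,Du2},
who also related vanishing tensors to the failure of local homogeneity. Commuting Killing fields
are used in \cite{DM,BD2}. The ideas of descending the dual of a Killing field, and the
contraction of the volume form with Killing fields, are taken from \cite{BD2}. The use of
invariant theory in Lemma \ref{geodesic} goes back to Bogomolov \cite{Bo}, and that lemma is akin
to Hervik's alignment theorem \cite{He} and to Zeghib's study of the directions contracted by
Lorentz isometries \cite{Ze}. What appears to be new is the passage from a vanishing tensor to a
polynomial geodesic, and from there to the closed one-form.

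Besides basic complex geometry and the resolution of singularities and of indeterminacies, we use
four textbook facts.
\begin{enumerate}
\item[(A)] The field of meromorphic functions on $X$ is finitely generated over $\mathbb C$
\cite[\S 3]{Ue}. Hence so is each subfield containing $\mathbb C$.

\item[(B)] Holomorphic forms on a projective manifold are closed \cite[Chapter 0]{GH}.

\item[(C)] If a projective manifold of dimension $d>0$ has a nonzero holomorphic $d$-form, then
its rational curves lie in a countable union of proper subvarieties \cite[Chapter 4]{De}.

\item[(D)] In an algebraic representation of a complex reductive group, each orbit is smooth and
Zariski open in its Zariski closure, which is thus also its usual closure. If every invariant
polynomial takes the same value on two orbits, then their closures meet \cite[Chapter 1]{MFK}.
\end{enumerate}

\section{Holomorphic tensors and Killing fields}\label{killing}

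Fix a holomorphic Riemannian metric $g$ on $X$, with Levi-Civita connection $\nabla$ and
curvature $R(w,z)=[\nabla_w,\nabla_z]-\nabla_{[w,z]}$. The orthonormal frames form a holomorphic
principal bundle with group $G={\rm O}(n,\mathbb C)$. So every finite dimensional algebraic
representation $W$ of $G$ defines a holomorphic vector bundle $W_X$ on $X$. It carries a
connection, again denoted by $\nabla$, and an action of the bundle $\mathfrak{so}(TX)$ of
skew-symmetric endomorphisms.

\begin{definition}
A {\it tensor} of type $W$ is a global holomorphic section of $W_X$.
\end{definition}

Direct sums, tensor products and covariant derivatives of tensors are tensors. If $s$ is a tensor
of type $W$ and $\Phi:W\to W'$ is a $G$-equivariant polynomial map, then $\Phi(s)$ is a tensor of
type $W'$. When working at a point $x$ we choose an orthonormal frame there, so that
$T_xX=\mathbb C^n$ and $s(x)\in W$.

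Put $E=TX\oplus\mathfrak{so}(TX)$. For a tensor $s$ and $(v,A)\in E_x$, define
$$
\ell_s(v,A)\,=\,\nabla_v s-A\cdot s(x)\, .
$$
Let $F_x\subset E_x$ be the intersection of the kernels of all the $\ell_s$. A holomorphic vector
field $Y$ is a Killing field when $\nabla Y$ is skew-symmetric, and then $\ell_s(Y,\nabla Y)$ is
the Lie derivative $L_Ys$. Denote by $\mathfrak a$ the space of Killing fields $Y$ on $X$ such
that $L_Ys=0$ for every tensor $s$. Since vector fields are tensors, the elements of
$\mathfrak a$ commute.

\begin{lemma}\label{flat}
The spaces $F_x$ form a holomorphic subbundle $F\subset E$, on which the formula
$$
D_w(Y,A)\,=\,\big(\nabla_wY-Aw,\ \nabla_wA-R(w,Y)\big)
$$
defines a flat connection. If $X$ is simply connected and $(v,A)\in F_x$, then $v=Y(x)$ for some
$Y\in\mathfrak a$.
\end{lemma}

\begin{proof}
The formula defines a holomorphic connection $D$ on $E$. For a local section $\sigma=(Y,A)$ of
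$E$ we have
\begin{align*}
\nabla_w(\ell_s(\sigma))\,&=\,\nabla^2_{w,Y}s+\nabla_{\nabla_wY}s-(\nabla_wA)\cdot s
-A\cdot\nabla_ws\, ,\\
\ell_{\nabla s}(\sigma)(w)\,&=\,\nabla^2_{Y,w}s+\nabla_{Aw}s-A\cdot\nabla_ws\, .
\end{align*}
As $\nabla^2_{w,Y}s-\nabla^2_{Y,w}s=R(w,Y)\cdot s$, subtraction gives
\begin{equation}\label{leibniz}
\nabla_w(\ell_s(\sigma))\,=\,\ell_{\nabla s}(\sigma)(w)+\ell_s(D_w\sigma)\, .
\end{equation}
Let $\sigma$ be $D$-parallel along a holomorphic disc. By \eqref{leibniz}, if all the
$\ell_s(\sigma)$ vanish to order at least $k\geq 1$ at a point, then they all vanish to order at
least $k+1$ there, and so they vanish identically. Thus parallel transport preserves the spaces
$F_x$, which therefore form a $D$-invariant holomorphic subbundle.

The two components of the curvature of $D$, evaluated on $w,z$ and applied to $(Y,A)$, are
\begin{gather*}
R(w,z)Y+R(z,Y)w+R(Y,w)z\, ,\\
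(\nabla_zR)(w,Y)-(\nabla_wR)(z,Y)-[A,R(w,z)]+R(Aw,z)+R(w,Az)\, .
\end{gather*}
By the Bianchi identities they equal $0$ and $\ell_R(Y,A)(w,z)$ respectively. Since $R$ is a
tensor, $D$ is flat on $F$.

If $X$ is simply connected, the monodromy of $F$ is trivial, so every element of $F_x$ extends to
a global parallel section $(Y,A)$ of $F$. Then $A=\nabla Y$, and hence $Y\in\mathfrak a$.
\end{proof}

\section{Ratios of tensors and orbits of Killing fields}\label{ratios}

Let $K$ be the set of meromorphic functions $f$ on $X$ such that $fs$ is holomorphic for some
nonzero tensor $s$. In other words, $f$ is the ratio of two proportional tensors. Tensor products
give common denominators, so $K$ is a field. By (A), it is the function field of a projective
manifold $V\subset\mathbb{CP}^N$. Put $d=\dim V$; the case $d=0$ is allowed.

Let $f_1,\ldots,f_N\in K$ be the affine coordinates of $V$, and fix a nonzero tensor $s_0$ such
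that all the $f_is_0$ are holomorphic. The meromorphic map
$$
\pi\,=\,[1:f_1:\cdots:f_N]\,:\,X\,\dashrightarrow\, V
$$
is holomorphic where $s_0\neq 0$. Choose a smooth modification $\Psi:\widetilde X\to X$ such that
$t=\pi\circ\Psi$ is holomorphic. The image of $t$ is a closed subvariety which is Zariski dense
in $V$, so $t$ is surjective.

\begin{definition}
A point $x\in X$ is {\it general} if $s_0(x)\neq 0$, the differential $d\pi_x$ is surjective,
and for every $W$ the evaluation map $H^0(X,W_X)\to (W_X)_x$ attains its maximal rank at $x$.
\end{definition}

The reductive group $G$ has only countably many representations up to isomorphism. So the points
which are not general form a meagre set, and general points are dense.

\begin{proposition}\label{orbits}
If $X$ is simply connected and $x$ is general, then
$$
\ker d\pi_x\,=\,\{Y(x)\,\mid\, Y\in\mathfrak a\}\, .
$$
\end{proposition}

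\begin{proof}
For $Y\in\mathfrak a$ we have $0=L_Y(f_is_0)=df_i(Y)\,s_0$, which gives one inclusion.
Conversely, take $v\in\ker d\pi_x$. We first show that every tensor $u$ satisfies
\begin{equation}\label{vanish}
u(x)=0\ \Longrightarrow\ \nabla_vu=0\, .
\end{equation}
Choose tensors $u_1,\ldots,u_q$ of the same type as $u$ whose values at $x$ form a basis of the
image of the evaluation map. Since the rank is maximal at $x$, we can write $u=\sum c_iu_i$ near
$x$, with $c_i$ holomorphic and $c_i(x)=0$. By Cramer's rule, $c_i$ is the ratio of a tensor to
$u_1\wedge\cdots\wedge u_q$. So $c_i\in K$, and near $x$ it is constant along the fibers of the
submersion $\pi$. Hence $\nabla_vu=\sum dc_i(v)\,u_i(x)=0$.

Now let $s$ be any tensor, of type $W$. Choose a finite dimensional $G$-invariant space $Q$ of
polynomials on $W$ generating the ideal of the closure of the orbit $G\cdot s(x)$. The evaluation
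map $\Phi:W\to Q^*$ is polynomial and equivariant, and it vanishes at $s(x)$. By (D), the kernel
of $d\Phi_{s(x)}$ is the tangent space to the orbit. Applying \eqref{vanish} to $u=\Phi(s)$, we
find that $\nabla_vs$ lies in this kernel. Thus the affine space
$$
S_s\,=\,\{A\in\mathfrak{so}(T_xX)\,\mid\,\nabla_vs=A\cdot s(x)\}
$$
is nonempty. As $S_{s\oplus s'}=S_s\cap S_{s'}$, a space $S_s$ of minimal dimension is contained
in all the others. For $A$ in that space we have $(v,A)\in F_x$, and Lemma \ref{flat} applies.
\end{proof}

\subsection{Descent of holomorphic forms}

\begin{lemma}\label{descent}
Assume that $d>0$. Let $\alpha$ be a holomorphic $p$-form on $X$, with $1\leq p\leq d$, such that
$i_v\alpha=0$ for every general $x$ and every $v\in\ker d\pi_x$. Then $\alpha=\pi^*\beta$ for a
holomorphic $p$-form $\beta$ on $V$.
\end{lemma}

\begin{proof}
Renumber the $f_i$ so that $\theta=df_1\wedge\cdots\wedge df_d$ is nonzero. At general points
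where $\theta\neq0$, the hypothesis means that $\alpha=\sum c_I\,df_I$, the sum being over the
subsets $I\subset\{1,\ldots,d\}$ with $p$ elements. If $J$ is the complement of $I$, then
$\alpha\wedge df_J=\pm c_I\theta$. The identity
$$
s_0\otimes s_0\otimes df_i\,=\,s_0\otimes\nabla(f_is_0)-(f_is_0)\otimes\nabla s_0
$$
shows that $s_0^{\otimes 2d}\otimes(\alpha\wedge df_J)$ and $s_0^{\otimes 2d}\otimes\theta$ are
holomorphic. These tensors are proportional on a dense set, hence everywhere, so $c_I\in K$.
Therefore $\alpha=\pi^*\beta$ for a rational form $\beta$ on $V$.

Suppose that $\beta$ has a pole along a prime divisor $B$. Some component of the divisor
$t^{-1}(B)$ maps onto $B$. Near a generic point of this component and near its image, there are
coordinates in which $t(z)=(z_1^e,z_2,\ldots,z_d)$ and $B$ is the first coordinate hyperplane.
A coefficient of $\beta$ with a pole of order $k\geq1$ gives a coefficient of $t^*\beta$ with a
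pole of order at least $ek-(e-1)\geq 1$. This is impossible, because $t^*\beta=\Psi^*\alpha$ is
holomorphic.
\end{proof}

\section{Polynomial geodesics and fundamental group}\label{group}

The following lemma is the key step.

\begin{lemma}\label{geodesic}
Let $x,y\in X$, and suppose that some tensor $s$ vanishes at $y$ but not at $x$. Then there is a
nonzero vector $v\in T_xX$ such that:
\begin{enumerate}
\item[(i)] $g(Z(x),v)=0$ for every holomorphic vector field $Z$ on $X$;

\item[(ii)] along the germ of geodesic $\gamma$ with $\gamma'(0)=v$, the components of every
tensor in a parallel orthonormal frame are polynomials in the parameter of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each representation $W$, let $m(W)\geq 0$ be the least integer such that the matrix entries
of $h\in G$ acting on $W$ are polynomials of degree at most $m(W)$ in the entries of $h$. Give
$T_xX=\mathbb C^n$ the standard Hermitian norm. We shall find a unit vector $v$ such that
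\begin{equation}\label{long}
u(x)(v,\ldots,v)=0\quad\text{for all tensors }\ u:TX^{\otimes k}\to W_X\ \text{ with }\ k>m(W)\, .
\end{equation}
Taking $u=g(Z,\cdot)$, with $k=1$ and $W$ trivial, gives (i). Taking $u=\nabla^ks'$, for a tensor
$s'$ of type $W$, shows that the Taylor series of $s'$ along $\gamma$ stops at degree $m(W)$,
which gives (ii).

The unit sphere is compact, so it suffices to satisfy \eqref{long} for finitely many tensors
$u_1,\ldots,u_q$. Consider the tensor $U=(s,u_1,\ldots,u_q)$. An invariant polynomial evaluated
on $U$ is a holomorphic function on $X$, hence a constant. By (D), the closures of $G\cdot U(x)$
and $G\cdot U(y)$ meet. Since $s(y)=0$, we obtain a sequence $h_j\in G$ such that each
$h_j\cdot u_i(x)$ is bounded while $h_j\cdot s(x)\to 0$.

The inverse of $h_j$ is its transpose, so $h_j$ and $h_j^{-1}$ have the same operator norm
$\lambda_j$. Since $s(x)\neq 0$, we have $\lambda_j\to\infty$. Choose unit vectors $v_j$ with
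$|h_jv_j|=\lambda_j^{-1}$. For each $u=u_i$,
$$
u(x)(v_j,\ldots,v_j)\,=\,h_j^{-1}\cdot\Big(\big(h_j\cdot u(x)\big)(h_jv_j,\ldots,h_jv_j)\Big)
\,=\,O\big(\lambda_j^{\,m(W)-k}\big)\,\longrightarrow\, 0\, .
$$
So any limit point $v$ of the sequence $v_j$ has the required property.
\end{proof}

\begin{theorem}[Biswas--Dumitrescu]\label{main}
A compact connected complex manifold $X$ of positive dimension which carries a holomorphic
Riemannian metric $g$ has infinite fundamental group.
\end{theorem}

\begin{proof}
If $\pi_1(X)$ is finite, the universal cover is compact, so we may suppose that $X$ is simply
connected. Then every closed holomorphic one-form on $X$ is the differential of a holomorphic
function, and is therefore zero. We shall reach a contradiction by finding a nonzero
$Y\in\mathfrak a$ for which $\alpha=g(Y,\cdot)$ is closed. Note that $g(Y,Z)$ is constant for
all $Y,Z\in\mathfrak a$.

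First let $d=0$. By Proposition \ref{orbits}, the algebra $\mathfrak a$ spans $TX$ at general
points. Take any nonzero $Y\in\mathfrak a$. For $Z,Z'\in\mathfrak a$ we have
$$
d\alpha(Z,Z')\,=\,Z\cdot g(Y,Z')-Z'\cdot g(Y,Z)-g(Y,[Z,Z'])\,=\,0\, ,
$$
so $\alpha$ is closed.

Now let $d>0$. Since $X$ is simply connected, the volume form of $g$, which is locally defined up
to sign, gives a nowhere vanishing holomorphic $n$-form $\omega$ on $X$. Using Proposition
\ref{orbits}, choose $Y_1,\ldots,Y_{n-d}\in\mathfrak a$ which form a basis of $\ker d\pi$ at one
general point. At every other general point they either form such a basis or are linearly
dependent. So Lemma \ref{descent} applies to the nonzero $d$-form
$i_{Y_1}\cdots i_{Y_{n-d}}\omega$ (to $\omega$ itself if $d=n$), and $V$ has a nonzero
holomorphic $d$-form. By (C) and Baire's theorem, there is a general point $x\in X$ such that no
rational curve of $V$ passes through $\pi(x)$.

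As $d>0$, there are an index $i$ and a point $y$ with $s_0(y)\neq0$ and $f_i(y)\neq f_i(x)$. The
tensor $(f_i-f_i(y))s_0$ vanishes at $y$ but not at $x$. Let $v$ and $\gamma$ be given by Lemma
\ref{geodesic}. The tensors $s_0,f_1s_0,\ldots,f_Ns_0$ are polynomial along $\gamma$, and
$s_0(x)\neq0$, so all the functions $f_j\circ\gamma$ are rational. Thus $\pi\circ\gamma$ extends
to a holomorphic map $\mathbb{CP}^1\to V$, which is constant by the choice of $x$. Hence
$d\pi_x(v)=0$, and Proposition \ref{orbits} gives $Y\in\mathfrak a$ with $Y(x)=v\neq0$.

For every $Z\in\mathfrak a$, the constant $\alpha(Z)=g(Y,Z)$ is zero by Lemma
\ref{geodesic}(i). By Proposition \ref{orbits}, the form $\alpha$ therefore vanishes on
$\ker d\pi$ at all general points. By Lemma \ref{descent} it is the pull-back of a holomorphic
one-form on $V$, so it is closed by (B).
\end{proof}

\begin{theorem}\label{linear}
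Under the hypotheses of Theorem \ref{main}, the group $\pi_1(X)$ has a finite dimensional complex
linear representation with infinite image.
\end{theorem}

\begin{proof}
Simple connectedness was used above only through three consequences: the flat bundle $F$ has
trivial monodromy, the form $\omega$ is globally defined, and $H^1(X,\mathbb C)=0$. So these
three properties never hold together.

Suppose that all finite dimensional representations of $\pi_1(X)$ have finite image. Inducing
representations shows that the same is true for its subgroups of finite index. In particular,
$H^1(X',\mathbb C)=0$ for every connected finite unramified cover $X'$ of $X$. Since tensors pull
back, the bundle $F$ of a cover is contained in the pull-back of the bundle $F$ of the base.
Choose $X'$ for which $F$ has minimal rank. For all further finite covers this inclusion is then
an equality. The monodromy of $F$ on $X'$ is finite, so on a suitable finite cover of $X'$ it is
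trivial and $\omega$ is globally defined. That cover has all three properties, a contradiction.
\end{proof}

\end{document}
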